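\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Classification and integrability of degenerations]
{Classification and integrability of the degenerations of the Ruijsenaars-van Diejen operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the limits of the Ruijsenaars-van Diejen operator with one variable.
The non-trivial difference limits form five families, labelled by the partitions of $4$, and the differential limits form the Heun class.
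We establish the Painlev\'e-Heun correspondence for the additive types $E_8^{(1)}$, $E_7^{(1)}$, $E_6^{(1)}$, the types in Sakai's list for which it was missing.
For $N$ variables we prove that every degeneration is completely integrable, however the periods, the couplings and the positions of the particles behave in the limit.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the set of all limits of the Ruijsenaars-van Diejen difference operator, and its relation with the Painlev\'e equations.

Heun's equation
\begin{equation}
y''+\Big(\frac{1-\theta_0}{z}+\frac{1-\theta_1}{z-1}+\frac{1-\theta_t}{z-t}\Big)y'+\frac{\theta z-E}{z(z-1)(z-t)}\,y=0
\end{equation}
has four regular singular points and an accessory parameter $E$.
It is a specialization of the linear equation whose monodromy preserving deformation is Painlev\'e VI.
Merging the singular points gives the confluent Heun equations, which are related with the other Painlev\'e equations \cite{SL}.

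The difference analogue of the Heun operator is the case $N=1$ of the Ruijsenaars-van Diejen operator \cite{vD1,Rui}. This operator has the form
\begin{equation}\label{eq:form}
A=\sum_{j=1}^N\big(V_j^+(z)T_j+V_j^-(z)T_j^{-1}\big)+U(z),\qquad T_jf(z)=f(z+\delta e_j).
\end{equation}
Its coefficients are built from theta functions, and they contain eight external couplings and a pair coupling $\mu$.
Komori and Hikami \cite{KH1,KH2} proved that it is integrable.

Van Diejen \cite{vD2} computed several limits of this operator, among them hyperbolic and rational systems and Toda chains.
Takemura \cite{Tak} constructed four successive degenerations $A^{\langle1\rangle},\dots,A^{\langle4\rangle}$.
For $N=1$ he obtained the last three from the linear equations \cite{JS,Y} of the $q$-Painlev\'e equations of types $E_7^{(1)}$, $E_6^{(1)}$, $D_5^{(1)}$.
This correspondence was extended to the elliptic Painlev\'e equation by Noumi, Ruijsenaars and Yamada \cite{NRY}, to the $q$-difference type $E_8^{(1)}$ by Sasaki, Takagi and Takemura \cite{STT}, and to the lower $q$-difference types by Sato and Takemura \cite{ST}.
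The four one-variable operators have also been characterized by raising properties \cite{TVZ1,TVZ2}.
Commuting operators for particular multivariable limits were obtained from explicit formulas in \cite{vD2} and from double affine Hecke algebras in \cite{FV,Vr}.

These works treat particular limits, given by prescribed scalings.
The lack of an exhaustive account of the degenerations is pointed out in \cite{NRY}, and \cite{Tak} asks for the commuting operators of the multivariable ones.
We consider arbitrary limits.

Put $\eta=\delta/2$.
A \emph{gauge transformation} replaces $T_j$ by $g_jT_j$, where the $g_j$ are non-zero meromorphic functions and the $g_jT_j$ commute with each other. Conjugation by a function is the basic example.
It preserves $U$ and
\begin{equation}
P_j(z)=V_j^+(z-\eta e_j)\,V_j^-(z+\eta e_j).
\end{equation}
Let $A$ be an operator (\ref{eq:form}) with meromorphic coefficients and $V_j^\pm\not\equiv0$.
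We call $A$ a \emph{degeneration} if its coefficients are almost everywhere the limits of those of a sequence $A_n$ of the following kind.
Each $A_n$ is obtained from a Ruijsenaars-van Diejen operator of step $\delta$ by a translation $z\mapsto z+c_n$ $(c_n\in\C^N)$, a non-zero constant factor, an additive constant and a gauge transformation.
The period lattice $\Lambda_n$ and the nine couplings may depend on $n$ in any way. A rescaling of $z$ is absorbed in $\Lambda_n$.

We call $A$ \emph{trivial} if $U$ and all $P_j$ are $2\delta$-periodic in every variable. For $q$-difference operators this covers the case $q=\pm1$.
We call $A$ \emph{completely integrable} if there are commuting difference operators $H_1=A,H_2,\dots,H_N$ which are algebraically independent over the field of functions that are $\delta$-periodic in every variable.

\begin{thm}\label{thm:main}
{\rm (i)} For $N=1$, a non-trivial operator is a degeneration if and only if, after a translation,
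\begin{equation}\label{eq:cond}
U\in\cU,\qquad P(z)-\gamma(z)\,U(z+\eta)\,U(z-\eta)\in\cU ,
\end{equation}
where $P=P_1$ and $(\cU,\gamma)$ is one of the five pairs in Table \ref{tab}.
The differential limits are exactly the operators of the Heun class.

{\rm (ii)} The linear equations of the additive Painlev\'e equations of types $E_8^{(1)}$, $E_7^{(1)}$, $E_6^{(1)}$ specialize to eigenvalue equations of such degenerations.

{\rm (iii)} For $N\geq2$, the non-trivial degenerations in which all variables are translated equally and $\mu$ converges form five explicit families.

{\rm (iv)} For every $N$, every degeneration is completely integrable.
\end{thm}

Takemura's four operators lie in two of the five families.
Part (iv) applies to them, to the Toda limits, and to limits at divergent coupling such as the one in section \ref{sec:ex}.
We do not give a list of the limits excluded in (iii).

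Section \ref{sec:one} proves (i), and section \ref{sec:Pain} proves (ii).
Section \ref{sec:N} deals with $N$ variables and proves (iii) and (iv).
Section \ref{sec:disc} describes what remains to be done.

\section{Degenerations with one variable}\label{sec:one}

\subsection{Ruijsenaars-van Diejen operator}

We write the formulas for the lattice $\Lambda=\Z+\tau\Z$. Other lattices are reached by rescaling $z$ and $\delta$.
Assume $2\delta\notin\Lambda$, let $(\omega_0,\dots,\omega_3)=(0,\frac12,\frac\tau2,-\frac{1+\tau}2)$, and put $p=e^{\pi i\tau}$ and
\begin{equation}
R(z)=\prod_{k\geq1}(1-p^{2k-1}e^{2\pi iz})(1-p^{2k-1}e^{-2\pi iz}).
\end{equation}
Then $R$ is even and $R(z+\tau)=-p^{-1}e^{-2\pi iz}R(z)$.
The operator with one variable has $V^\pm(z)=V(\mp z)$, where
\begin{equation}
V(z)=\frac{\prod_{i=1}^8R(z-h_i-\eta)}{R(2z+\tau/2)\,R(2z-\delta+\tau/2)}.
\end{equation}
Let $\cU$ be the five-dimensional space of even elliptic functions whose poles are simple and lie at the points $\omega_t\pm\eta$.
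The potential $U$ is the element of $\cU$, unique up to a constant, whose residue at $\omega_t+\eta$ is $r_t=-\beta_t/(2R'(\tau/2)R(\delta+\tau/2))$, where
\begin{align}
&\beta_0=\prod_iR(h_i), &&\beta_2=p^2\prod_ie^{-\pi ih_i}R(h_i-\tfrac\tau2),\\
&\beta_1=\prod_iR(h_i-\hf), &&\beta_3=p^2\prod_ie^{\pi ih_i}R(h_i+\tfrac{1+\tau}2).\nonumber
\end{align}
This is the operator of \cite{Rui,Tak}, up to an additive constant. Set
\begin{equation}\label{eq:gamma}
\gamma(z)=\frac{\wp(2z)-\wp(2\delta)}{\wp(2z)-\wp(\delta)}.
\end{equation}

The next proposition is a form of the residue characterization of Rains and Ruijsenaars \cite{RR}. Unlike conditions on residues, it survives the collision of poles.
Note that an operator with one variable is determined up to gauge by $(U,P)$.

\begin{prop}\label{prop:char}
A pair $(U,P)$ with $P\not\equiv0$ belongs to a Ruijsenaars-van Diejen operator, up to a constant factor and an additive constant, if and only if it satisfies Eq.(\ref{eq:cond}).
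\end{prop}
\begin{proof}
The function $P(z)=V(\eta+z)V(\eta-z)$ is even and elliptic, and its polar divisor is at most $\sum_t(2[\omega_t]+[\omega_t+\eta]+[\omega_t-\eta])$.
Its numerator is $\prod_iR(z-h_i)R(z+h_i)$. Hence every non-zero even elliptic function with this bound on the poles equals $\lambda^2P$ for some $h$ and $\lambda\neq0$.
The quasi-periodicity of $R$ gives
\begin{equation}\label{eq:res}
\lim_{z\to\omega_t}(z-\omega_t)^2P(z)=-r_t^2 .
\end{equation}

The function $\gamma$ has zeros at $\omega_t\pm\delta$, poles at $\omega_t\pm\eta$, and the value $1$ at $\omega_t$.
So for any $U\in\cU$ with residues $r_t$, the even function $\gamma(z)U(z+\eta)U(z-\eta)$ obeys the same bound on the poles and satisfies Eq.(\ref{eq:res}).
An even elliptic function has no simple pole at $\omega_t$.
Therefore, for $U\in\cU$, Eq.(\ref{eq:cond}) is equivalent to the evenness and ellipticity of $P$, the bound on its poles, and Eq.(\ref{eq:res}).

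It remains to realize all signs of the $r_t$ for a given $P$.
The substitution $h_1\mapsto-h_1$ changes the sign of $\beta_2$ only, and $h_1\mapsto h_1+1$ changes the signs of $\beta_2$ and $\beta_3$ only.
Up to a common factor of the operator, $h_1\mapsto h_1+\tau$ preserves $P$ and changes the relative sign of $\beta_0$ and $\beta_1$.
Together with $\lambda\mapsto-\lambda$, these produce all sixteen choices.
\end{proof}

\subsection{Limits of the period lattice}\label{sec:lat}

Any sequence of lattices $\Lambda_n$ has a subsequence which converges to a closed subgroup $\Lambda\subset\C$.
This means that every element of $\Lambda$ is a limit of elements $\lambda_n\in\Lambda_n$, and that every accumulation point of such a sequence lies in $\Lambda$.
Convergence almost everywhere implies local convergence in measure. Hence a meromorphic limit of $\Lambda_n$-periodic functions is $\Lambda$-periodic.
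If $\Lambda$ is not discrete, it contains a line, and such a limit is constant.
Thus for a non-trivial degeneration, $\Lambda$ is discrete and $2\delta\notin\Lambda$.

Let $\Lambda$ be discrete. Then the non-zero elements of $\Lambda_n$ stay away from $0$.
So the Weierstrass functions $\wp_n$ converge locally uniformly to the function $\wp$ defined by the same series for $\Lambda$.
For $\Lambda=\varpi\Z$ it equals $(\pi/\varpi)^2(\sin^{-2}(\pi z/\varpi)-\frac13)$, and we put
\begin{equation}
x=e^{2\pi iz/\varpi},\quad q^{1/2}=e^{2\pi i\eta/\varpi},\quad [2]=q^{1/2}+q^{-1/2},\quad e_\infty=-\frac{\pi^2}{3\varpi^2}.
\end{equation}
For $\Lambda=0$ it equals $z^{-2}$, and we put $e_\infty=0$.
In a reduced basis $(\varpi_n,\tau_n\varpi_n)$ of $\Lambda_n$ we have
\[
\wp_n(y)=\frac{\pi^2}{\varpi_n^2}\Big(\sum_{k\in\Z}\sin^{-2}\pi\Big(\frac y{\varpi_n}+k\tau_n\Big)-\frac13-\sum_{k\neq0}\sin^{-2}\pi k\tau_n\Big),
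\]
and it follows that
\begin{equation}\label{eq:far}
\wp_n(y_n)\to e_\infty\quad\mbox{if}\quad{\rm dist}(y_n,\Lambda_n)\to\infty .
\end{equation}

\begin{table}[ht]
\renewcommand{\arraystretch}{2}
\small
\begin{tabular}{c|c|c|c|c}
family & $\Lambda$ & $X$ & basis of $\cU$ & $\gamma$\\ \hline
$(1111)$ & rank $2$ & $\wp(z)$ & $1,\ \dfrac1{\wp(z-\omega_t)-\wp(\eta)}$ & Eq.(\ref{eq:gamma})\\
$(211)$ & $\varpi\Z$ & $x+x^{-1}$ & $1,\ X,\ X^2,\ \dfrac1{X\pm[2]}$ & $\dfrac{x^2+x^{-2}-q^2-q^{-2}}{[2]^2(x^2+x^{-2}-q-q^{-1})}$\\
$(31)$ & $0$ & $z^2$ & $1,\ X,\ X^2,\ X^3,\ \dfrac1{X-\eta^2}$ & $\dfrac{z^2-\delta^2}{4z^2-\delta^2}$\\
$(22)$ & $\varpi\Z$ & $x$ & $1,\ x^{\pm1},\ x^{\pm2}$ & $[2]^{-2}$\\
$(4)$ & $0$ & $z$ & $1,\ z,\ z^2,\ z^3,\ z^4$ & $1/4$
\end{tabular}
\medskip
\caption{The five families. In each of them $2\delta\notin\Lambda$.}\label{tab}
\end{table}

In each row of Table \ref{tab}, $\cU$ is the space of rational functions of $X$ with poles bounded by a divisor $D$ of degree four. The name of the family records the multiplicities of $D$.
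Let $B$ be the divisor of $(dX/dz)^2$, regarded as a binary quartic in $X$.
The divisors $D$ and $B$ have the same multiple points, with the same multiplicities. These points are $X=\infty$ and, for $(22)$, also $X=0$.

\begin{prop}\label{prop:lim}
Let $\Lambda_n\to\Lambda$ with $\Lambda$ discrete, let $c_n\in\C$, and let $2\eta_n=\delta_n\to\delta$ with $2\delta\notin\Lambda$ or $\delta=0$.
After passing to a subsequence, changing $c_n$ by half periods and translating $z$, the following holds for one row of Table \ref{tab}.
There are fractional linear transforms $X_n(z)$ of $\wp_n(z+c_n)$ which converge locally uniformly to $X(z)$, and
\[
D_n=\sum_t[X_n(\omega_t+\eta_n-c_n)]\to D,\qquad B_n=\sum_t[X_n(\omega_t-c_n)]\to B,
\]
where the $\omega_t$ are the half periods of $\Lambda_n$, and $D=B$ if $\delta=0$.
If $\delta\neq0$, then $\gamma_n(z+c_n)\to\gamma(z)$.
Every row occurs, with any admissible $\Lambda$.
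\end{prop}
\begin{proof}
Suppose first that ${\rm dist}(c_n,\frac12\Lambda_n)$ is bounded. Then we may assume $c_n\to0$.
Among the four half periods, $4$, $2$ or $1$ can be chosen to converge to the points of $\frac12\Lambda/\Lambda$, according as $\Lambda$ has rank $2$, $1$ or $0$.
The distance of the others from $\Lambda_n$ tends to infinity, so by Eq.(\ref{eq:far}) they contribute the point $\wp=e_\infty$ to both divisors.
A fixed fractional linear map sending $e_\infty$ to $\infty$ now gives the first three rows.

Suppose next that ${\rm dist}(c_n,\frac12\Lambda_n)\to\infty$ and that $\Lambda$ has rank one.
Put $p=e^{\pi i\tau_n}$ and $\epsilon=e^{2\pi ic_n/\varpi_n}$. We may assume $|p|\leq|\epsilon|\leq1$, and then $\epsilon\to0$ and $p/\epsilon\to0$. Take
\[
X_n=\frac1\epsilon\sum_{k\in\Z}\frac{p^{2k}y}{(1-p^{2k}y)^2},\qquad y=\epsilon\,e^{2\pi iz/\varpi_n}.
\]
Then $X_n\to x$.
The half periods $y=\pm1$ contribute the point $\infty$ to both divisors. The half periods $y=\pm p$ contribute values of size $O(p/\epsilon)$. This is the row $(22)$.

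Suppose finally that ${\rm dist}(c_n,\frac12\Lambda_n)\to\infty$ and $\Lambda=0$.
There are radii $R_n\to\infty$ such that, on $|z|<R_n$, the function $\wp_n(z+c_n)$ is holomorphic and injective and omits the values $\wp_n(\omega_t)$ and $\wp_n(\omega_t+\eta_n)$.
Take $X_n=(\wp_n(z+c_n)-\wp_n(c_n))/\wp_n'(c_n)$.
By Koebe's distortion theorem $X_n\to z$, and by his one-quarter theorem the omitted values of $X_n$ have modulus at least $R_n/4$. This is the row $(4)$.

The limit of $\gamma_n$ is Eq.(\ref{eq:gamma}) for $\Lambda$, with $\wp(2z)$ replaced by $e_\infty$ in the last two cases. This gives the last column.
All the cases can clearly be realized.
\end{proof}

\subsection{The five families}

Let $\cU_n$ be the space of potentials for $\Lambda_n$, translated by $c_n$.
It consists of the functions $k(X_n)/Q_n(X_n)$ with $\deg k\leq4$, where $Q_n$ is a binary quartic with divisor $D_n$.
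By Proposition \ref{prop:lim}, $\cU_n$ has a basis which converges to a basis of $\cU$.
Hence every element of $\cU$ is a limit of elements of $\cU_n$.
Conversely, if elements of $\cU_n$ converge almost everywhere, then evaluation at five generic points shows that their coordinates converge, and the limit lies in $\cU$.

\begin{thm}\label{thm:one}
A non-trivial operator with one variable is a degeneration if and only if, after a translation, it satisfies Eq.(\ref{eq:cond}) for a row of Table \ref{tab}.
\end{thm}
\begin{proof}
Let $A_n\to A$. Then $U_n\to U$ and $P_n\to P$, and Proposition \ref{prop:lim} applies. Here we use that Eq.(\ref{eq:cond}) is invariant under translation by half periods.
By Proposition \ref{prop:char}, both $U_n$ and
\begin{equation}\label{eq:K}
K_n=P_n-\gamma_n(z+c_n)U_n(z+\eta)U_n(z-\eta)
\end{equation}
lie in $\cU_n$. Both converge, so their limits lie in $\cU$.

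Conversely, approximate the two functions in Eq.(\ref{eq:cond}) by $U_n,K_n\in\cU_n$, and define $P_n$ by Eq.(\ref{eq:K}).
By Proposition \ref{prop:char}, $(U_n,P_n)$ belongs to a Ruijsenaars-van Diejen operator for large $n$.
In the gauge $V_n^+=V^+$ all coefficients converge to those of $A$.
\end{proof}

For example, the family $(22)$ consists of the pairs $U=\sum_{|i|\leq2}u_ix^i$, $P=\sum_{|i|\leq4}\pi_ix^i$ with
\begin{equation}
\pi_{\pm4}=u_{\pm2}^2/[2]^2,\qquad \pi_{\pm3}=u_{\pm2}u_{\pm1}/[2].
\end{equation}
The operators $A^{\langle2\rangle}$, $A^{\langle3\rangle}$, $A^{\langle4\rangle}$ of \cite{Tak} lie in this family, with none, one or both of $u_{\pm2}$ equal to zero.
The operator $A^{\langle1\rangle}$ lies in the family $(211)$.

\subsection{Differential limits}

Now let the step $\delta_n$ tend to $0$.
We call $L=a\partial_z^2+b\partial_z+c$ with $a\not\equiv0$ a \emph{differential limit} if, on some disc, the coefficients of $A_n$ are holomorphic and $A_nf\to Lf$ uniformly for $f=1,z,z^2$.
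The equations
\begin{equation}\label{eq:Heunclass}
\frac{d^2\phi}{dX^2}+\frac{k(X)-E\,\alpha(X)}{\alpha(X)^2}\,\phi=0,\qquad \deg\alpha\leq4,\quad\deg k\leq4,\quad\alpha\neq0,
\end{equation}
are the normal forms of Heun's equation and of its confluent and reduced cases, with accessory parameter $E$. We call them the Heun class.

\begin{thm}\label{thm:diff}
If $L$ is a differential limit, then a change of variable and a gauge factor, both independent of $E$, transform $L\psi=E\psi$ into Eq.(\ref{eq:Heunclass}).
Every pair $(\alpha,k)$ occurs.
\end{thm}
\begin{proof}
The hypothesis says that
\[
c^{(n)}=V_n^++V_n^-+U_n\to c,\qquad b^{(n)}=\delta_n(V_n^+-V_n^-)\to b,\qquad \delta_n^2U_n\to-2a.
\]
Insert $2V_n^\pm=c^{(n)}-U_n\pm b^{(n)}/\delta_n$ in $P_n$. This gives
\[
\delta_n^2\big(P_n-\tfrac14U_n(z+\eta_n)U_n(z-\eta_n)\big)\to a^2I,\qquad I=\frac ca-\frac{b^2}{4a^2}-\frac12\Big(\frac ba\Big)' .
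\]
The equation $L\psi=E\psi$ is gauge equivalent to $\psi''+(I-E/a)\psi=0$.
If $\Lambda$ is not discrete, then $a$ and $I$ are constant and we take $X=z$.

Otherwise apply Proposition \ref{prop:lim} with $\delta=0$. The limit of $\cU_n$ is the space of the functions $k(X)/X'^2$ with $\deg k\leq4$.
The Schwarzian derivative of $X_n$ is $\{X_n,z\}=-6\wp_n(2z+2c_n)$, so
\[
\gamma_n(z+c_n)=\tfrac14+\tfrac18\delta_n^2\{X_n,z\}+O(\delta_n^4).
\]
Hence $\delta_n^2K_n\to a^2(I-\frac12\{X,z\})$, and therefore
\begin{equation}\label{eq:aI}
a=\alpha(X)/X'^2,\qquad a^2(I-\hf\{X,z\})=k(X)/X'^2
\end{equation}
with polynomials $\alpha$, $k$ of degree at most four.
Then $\phi=\sqrt{X'}\,\psi$ satisfies Eq.(\ref{eq:Heunclass}).

Conversely, fix a lattice, take $X=\wp$, and define $a$ and $I$ by Eq.(\ref{eq:aI}).
Choose $U_n,K_n\in\cU_n$ with $\delta_n^2U_n\to-2a$ and $\delta_n^2K_n\to k(X)/X'^2$.
In the gauge $V_n^+=-U_n/2$ we find $V_n^-=-U_n/2+aI+o(1)$, so $A_n\to a(\partial_z^2+I)$.
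\end{proof}

\section{Linear difference equations related with additive Painlev\'e equations}\label{sec:Pain}

In this section $\delta=1$, and a bar denotes the time evolution.
The Lax pairs below are of the kind introduced by Yamada; see \cite{Y,KNY}, and \cite{Nag} for the additive types $E_7^{(1)}$ and $E_6^{(1)}$.
Since our normalization is different, we include a proof of their compatibility.
Parameters are generic.

\subsection{The equations}

For type $E_8^{(1)}$ put $4\ell=h_1+\dots+h_8-1$ and
\begin{equation}
\Pi_\pm(z)=\prod_{i=1}^8(\pm z-h_i),\quad \cF(z)=z^2-f,\quad \cG_\pm(z)=(z\mp\ell)^2-g,\quad\Delta(z)=2z.
\end{equation}
The parameters evolve by $\bar\Pi_\pm(z)=\Pi_\pm(z\pm\hf)$, so $\bar\ell=\ell-1$.
The additive Painlev\'e equation of type $E_8^{(1)}$ (see \cite{KNY}) is the system
\begin{align}
&w\,\cF(s)\bar\cF(s\mp\hf)=-2\ell(2\ell-1)\Pi_\pm(s) &&\mbox{if }\cG_\pm(s)=0,\label{eq:P1}\\
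&\cG_+(s+\hf)\bar\cG_+(s)\bar\Pi_-(s)=\cG_-(s-\hf)\bar\cG_-(s)\bar\Pi_+(s) &&\mbox{if }\bar\cF(s)=0.\label{eq:P2}
\end{align}
The first line determines $\bar f$ and the auxiliary quantity $w$, and the second determines $\bar g$.
With $r_0=\cG_-/\cG_+$, the linear equation is
\begin{align}\label{eq:L1}
&\sum_\pm\frac{\Pi_\pm(z\pm\hf)}{\Delta(z)\Delta(z\pm\hf)\cF(z\pm\hf)}\big[y(z\pm1)-r_0(z\pm\hf)^{\pm1}y(z)\big]\\
&\qquad\qquad-\frac{w\,\bar\cF(z)}{\cG_+(z+\hf)\cG_-(z-\hf)}\,y(z)=0,\nonumber
\end{align}
and the deformation equation is
\begin{equation}\label{eq:L2}
\Delta(z)\cF(z)\bar y(z)=\cG_+(z)y(z+\hf)-\cG_-(z)y(z-\hf).
\end{equation}

For type $E_7^{(1)}$ we use the same equations with $4\ell=\sum_{i=1}^4(h_i-l_i)-1$ and
\begin{equation}
\Pi_+=\prod_{i=1}^4(z-h_i),\quad\Pi_-=\prod_{i=1}^4(z-l_i),\quad\cF=z-f,\quad\cG_\pm=z-g\mp\ell,\quad\Delta=1.
\end{equation}
They arise from type $E_8^{(1)}$ by the substitution
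\begin{equation}\label{eq:E7}
z\to z+R,\quad h_i\to h_i+R,\quad h_{4+i}\to-l_i-R,\quad f\to(f+R)^2,\quad g\to(g+R)^2
\end{equation}
$(i=1,\dots,4)$ as $R\to\infty$.
Indeed $\Pi_\pm$ acquires the factor $(2R)^4$, each of $\cF,\cG_\pm,\Delta$ acquires the factor $2R$, and we replace $w$ and $\bar y$ by $(2R)^2w$ and $\bar y/(2R)$.

For type $E_6^{(1)}$ we substitute further
\begin{gather}\label{eq:E6}
g\to g-\ell,\qquad l_{2+i}\to b_i-2\ell\quad(i=1,2),\qquad w\to4\ell^2w,\\
y\to(2\ell)^zy,\qquad\bar y\to(2\ell)^{z+1/2}\bar y,\nonumber
\end{gather}
and let $\ell\to\infty$.
The result is Eqs.(\ref{eq:L1}), (\ref{eq:L2}) with
\[
\cG_+=z-g,\quad\cG_-=1,\quad\Pi_-=(z-l_1)(z-l_2),\quad w=-(g-b_1)(g-b_2),
\]
where $\sum_ih_i=l_1+l_2+b_1+b_2+1$ and $\bar b_i=b_i-\frac32$. The Painlev\'e equation becomes
\begin{equation}
(g-f)(g-\hf-\bar f)=\frac{\Pi_+(g)}{(g-b_1)(g-b_2)},\qquad(\bar f+\hf-g)(\bar f-\bar g)=\frac{\bar\Pi_+(\bar f)}{\bar\Pi_-(\bar f)}.
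\end{equation}

\subsection{Specialization}

\begin{thm}\label{thm:Pain}
The following holds for each of the three types.

{\rm (a)} If $y$ solves Eq.(\ref{eq:L1}), then the function $\bar y$ of Eq.(\ref{eq:L2}) solves the time-evolved Eq.(\ref{eq:L1}).

{\rm (b)} Specialize $f$ so that $\cF(h_1)=0$. Then Eq.(\ref{eq:L1}) is equivalent to $Ay=Ey$, where $A$ is independent of $g$ and $E$ is a non-constant fractional linear function of $g$.
The operator $A$ lies in the family $(31)$ for type $E_8^{(1)}$, and in the family $(4)$ for types $E_7^{(1)}$ and $E_6^{(1)}$.
Its shift coefficients are
\[
V^\pm(z)=\frac{\Pi^*_\pm(z\pm\hf)}{\Delta(z)\Delta(z\pm\hf)},
\]
where $\Pi^*_\pm$ is $\Pi_\pm$ with $h_1$ replaced by $h_1+1$.
\end{thm}
\begin{proof}
We first treat type $E_8^{(1)}$.

(a) At a zero $s$ of $\cG_+$ we have $\cG_-(s)=2\ell\Delta(s)$ and $\cG_-(s-1)=(2\ell-1)\Delta(s-\hf)$.
So Eq.(\ref{eq:P1}) says that the denominators $\cG_\pm$ produce no poles in Eq.(\ref{eq:L1}).
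In view of Eq.(\ref{eq:L2}), Eq.(\ref{eq:L1}) reads
\[
w\Delta(z)\bar\cF(z)y(z)=\sum_\pm\pm\,\Pi_\pm(z\pm\hf)\,\cG_\mp(z\mp\hf)\,\bar y(z\pm\hf).
\]
Using this to eliminate $y$ from Eq.(\ref{eq:L2}), we obtain
\[
\sum_\pm\frac{\bar\Pi_\pm(z\pm\hf)}{\Delta(z)\Delta(z\pm\hf)\bar\cF(z\pm\hf)}\big[\bar y(z\pm1)-r(z\pm\hf)^{\pm1}\bar y(z)\big]=\frac{w\cF(z)}{\cG_+(z)\cG_-(z)}\bar y(z),
\]
where $r(s)=\bar\Pi_-(s)\cG_+(s+\hf)/(\bar\Pi_+(s)\cG_-(s-\hf))$.
Again Eq.(\ref{eq:P1}) removes the poles at the zeros of $\cG_\pm$.

This equation differs from the time-evolved Eq.(\ref{eq:L1}) only in the coefficient of $\bar y(z)$. The difference is an even rational function of the form
\[
a(\hf+z)+a(\hf-z)+O(z^{-2}),\qquad a(s)=\frac{\bar\Pi_+(s)\,(r(s)-\bar r_0(s))}{2s(2s-1)\bar\cF(s)} .
\]
It has no pole at $z=0$ because it is even, none at $z=\pm\hf$ because $r(0)=\bar r_0(0)=1$, and none at the zeros of $\bar\cF(z\pm\hf)$ by Eq.(\ref{eq:P2}).
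Both $r$ and $\bar r_0$ are inverted by $s\mapsto-s$, and both equal $1+4\bar\ell/s+O(s^{-2})$. Hence $r/\bar r_0=1+Cs^{-3}+O(s^{-5})$ for a constant $C$.
Since $4\bar\ell=\sum\bar h_i-1$, we get $a(s)=\frac C4(s-\hf)+O(s^{-1})$. So the difference vanishes at infinity, and it is zero.

(b) Multiply Eq.(\ref{eq:L1}) by $z^2-(h_1+\hf)^2$.
The shift coefficients become $V^\pm$.
The coefficient $\tilde U$ of $y(z)$ is even, its only finite poles are simple poles at $\pm\hf$, and
\[
\tilde U(z)=-a(\hf+z)-a(\hf-z)+\tilde U_0(z),\qquad a(s)=\frac{\Pi_+^*(s)\,r_0(s)}{2s(2s-1)}=\tfrac14\big(s^6-\tfrac32s^5+\cdots\big),
\]
where $\tilde U_0$ is regular at $\pm\hf$ and $\infty$.
Thus $\tilde U$ lies in the space $\cU$ of the family $(31)$. Moreover $P(z)=a(z)a(-z)$.

Consider $K=P-\gamma(z)\tilde U(z+\hf)\tilde U(z-\hf)$ with $\gamma=(z^2-1)/(4z^2-1)$.
The double poles at $0$ cancel, and $\gamma$ cancels the poles at $\pm1$. So the finite poles of $K$ are simple and lie at $\pm\hf$.
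To examine infinity, define $e(z)$ by
\[
(2z+1)e(z)=(z-1)a(z+1)-(z+2)a(-z).
\]
The right side is even in $z+\hf$, and its terms in $z^7$ and $z^6$ cancel. So $e(z)=C(z+\hf)^3+O(z)$ for a constant $C$.
Since $a(z+1)+a(-z)=\frac{2z+1}{z-1}(a(-z)+e(z))$, we obtain
\[
K=-a(z)e(z)-a(-z)e(-z)+O(z^6).
\]
The product $a(z)e(z)$ has no term in $z^8$. Hence $K=O(z^6)$ and $K\in\cU$.

A change of $g$ preserves the residue of $a$ at $0$, and it multiplies $a$ by $1+C's^{-3}+O(s^{-5})$.
So it adds $\frac{C'}4(s-\hf)^3+O(s)$ to $a(s)$, and it changes $\tilde U$ by a bounded function without poles.
Thus $\tilde U=U-E$ with $U$ independent of $g$.
At $z=h_1+\hf$ only one term survives:
\begin{equation}\label{eq:E}
U(h_1+\hf)-E=-V^-(h_1+\hf)\,\cG_+(h_1)/\cG_-(h_1).
\end{equation}
This is a non-constant fractional linear function of $g$.

Statement (a), the independence of $g$ and Eq.(\ref{eq:E}) are identities of rational functions, and they persist in the limits (\ref{eq:E7}) and (\ref{eq:E6}). There the multiplier in (b) becomes $z-h_1-\hf$.
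Under $z\to z+R$, the data of the family $(31)$ converge to those of the family $(4)$, because $((z+R)^2-R^2)/(2R)\to z$ and $D\to4[\infty]$.
So Eq.(\ref{eq:cond}) persists as well, as in the proof of Theorem \ref{thm:one}.
\end{proof}

\subsection{Sakai's list}

The equations in \cite{Sak}, labelled by their symmetry, now correspond to the limits as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
Painlev\'e equation & family & reference\\ \hline
elliptic $E_8^{(1)}$ & $(1111)$ & \cite{NRY}\\
$q$-difference $E_8^{(1)}$ & $(211)$ & \cite{STT}\\
$q$-difference $E_7^{(1)}$, $E_6^{(1)}$, $D_5^{(1)}$ & $(22)$ & \cite{Tak}\\
$q$-difference $A_4^{(1)}$ and below & $(22)$ & \cite{ST}\\
additive $E_8^{(1)}$ & $(31)$ & Theorem \ref{thm:Pain}\\
additive $E_7^{(1)}$, $E_6^{(1)}$ & $(4)$ & Theorem \ref{thm:Pain}
\end{tabular}
\end{center}
The equations of \cite{ST} have coefficients of degree at most two in $x$, and after division by $x$ they lie in the family $(22)$ with $u_{\pm2}=0$.
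The remaining equations of the list are the differential Painlev\'e equations and their B\"acklund transformations.
They correspond to the Heun class \cite{SL}, which is the set of differential limits by Theorem \ref{thm:diff}.
By Theorem \ref{thm:one}, no further family of non-trivial difference limits exists.

\section{Degenerations with $N$ variables}\label{sec:N}

\subsection{Ruijsenaars-van Diejen operator}

From now on $(U_1,P)$ denotes the invariants of an operator with one variable. Put
\[
v(y)=\frac{R(y-\mu+\tau/2)}{R(y+\tau/2)},\qquad F(y)=v(\eta+y)v(\eta-y).
\]
Then $F$ is an even elliptic function with zeros at $\pm(\mu-\eta)$ and poles at $\pm\eta$.
Up to an additive constant, the operator with $N$ variables \cite[Section 4]{Tak} is given by
\begin{align}
V_j^\pm(z)&=V(\mp z_j)\prod_{k\neq j}v(\mp z_j+z_k)\,v(\mp z_j-z_k),\\
U(z)&=\frac1{\Res_\eta F}\sum_{t=0}^3r_t\prod_{j=1}^NF(z_j-\omega_t).\label{eq:UN}
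\end{align}
For constant $F$ the last formula is read as a limit, modulo constants.
With $S_j=V_j^+T_j$ we have
\begin{equation}\label{eq:inv}
P_j=P(z_j)\prod_{k\neq j}F(z_j-z_k)\tilde F(z_j+z_k),\qquad S_jS_k=\frac{F(z_j-z_k+\eta)}{F(z_j-z_k-\eta)}S_kS_j ,
\end{equation}
where $\tilde F=F$. In the limits below, $\tilde F$ may differ from $F$.

The function $U$ and Eq.(\ref{eq:inv}) determine an operator up to gauge. In fact we can always take $V_j^+=\prod_{k>j}F(z_j-z_k+\eta)$.
In this gauge the coefficients converge as soon as $U$, the $P_j$ and a multiple of $F$ converge, the last two to non-zero limits.
The rescaling $(F,U_1,P)\mapsto(\beta F,\beta^{1-N}U_1,\beta^{2-2N}P)$ does not affect the invariants, so we may normalize $F$ freely.

\subsection{Convergent coupling}

Take one of the last four rows of Table \ref{tab} and a constant $\kappa\in\C$.
Put $F=1+\kappa\varphi$, where $\varphi(z)=1/(x+x^{-1}-[2])$ for $\Lambda=\varpi\Z$ and $\varphi(z)=1/(z^2-\eta^2)$ for $\Lambda=0$.
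Put $\tilde F=F$ for $(211)$ and $(31)$, and $\tilde F=1$ for $(22)$ and $(4)$.
Any $U_1\in\cU$ can be written as
\[
U_1=\sum_t\rho_t\,\varphi(z-\omega_t)+u(z),\qquad u=\sum_iu_iX^i,
\]
where $\omega_t$ runs over $\frac12\Lambda/\Lambda$ for $(211)$ and $(31)$, and the first sum is empty otherwise. Define
\begin{equation}\label{eq:Ulim}
U=\sum_t\frac{\rho_t}\kappa\Big(\prod_{j}F(z_j-\omega_t)-1\Big)+\sum_j\tilde u(z_j)+\kappa\sum_{j<k}W(z_j,z_k)+\mbox{const},
\end{equation}
by continuity when $\kappa=0$. Here $W(z_j,z_k)$ is
\begin{align*}
&(211):\ u_2X(z_j)X(z_k)/[2], &&(22):\ (u_2x_jx_k+u_{-2}x_j^{-1}x_k^{-1})/[2],\\
&(31):\ 3u_3z_j^2z_k^2, &&(4):\ \hf u_4(z_j+z_k)^2+\hf u_3(z_j+z_k).
\end{align*}
We take $\tilde u=u$, except for $(31)$, where $\tilde u$ is the polynomial part at infinity of $u(z)(1+\kappa z^{-2}-2\kappa\eta^2z^{-4})^{N-1}$.

\begin{thm}\label{thm:N}
Let $N\geq2$. A non-trivial operator is a degeneration with equal translations of all variables and with convergent $\mu_n$ if and only if, after a common translation, one of the following holds.
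Either it is an elliptic Ruijsenaars-van Diejen operator up to gauge and constants, or it is given by Eqs.(\ref{eq:inv}), (\ref{eq:Ulim}) for a pair $(U_1,P)$ in one of the families $(211)$, $(31)$, $(22)$, $(4)$.
\end{thm}
\begin{proof}
A common translation by a half period only permutes the terms in Eq.(\ref{eq:UN}), so we can apply Proposition \ref{prop:lim} to the common translation $c_n\in\C$.
The function $F_n$ is a fractional linear transform of $\wp_n$. After normalization it converges to a function $F$.
If $\Lambda$ has rank at most one, we can take $F=1+\kappa\varphi$, and every $\kappa$ arises from some $\mu$.
By Eq.(\ref{eq:far}), $F_n(y+2c_n)\to\tilde F(y)$.
Hence the $P_{j,n}$ converge if and only if $P_n$ does.
By the proof of Theorem \ref{thm:one}, it now suffices to show that $U_n$ converges modulo constants if and only if $U_{1,n}$ does, and to compute the limit.

Fix a generic $w$. Let $\psi_n(X;w)$ be the polynomial of degree at most three in $1/(X-X_n(w))$ which takes the value $F_n(w+c_n-\omega_t)$ at the $t$-th point of $D_n$.
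By Eq.(\ref{eq:UN}), as functions of $X=X_n(z_1)$,
\begin{equation}\label{eq:pp}
U_n\quad\mbox{and}\quad U_{1,n}\prod_{k\geq2}\psi_n(X;z_k)\quad\mbox{have the same principal parts on }D_n.
\end{equation}

We claim that $\psi_n$ converges. The function
\[
\psi_n(X_n(z+\eta);w)+\psi_n(X_n(z-\eta);w)-F_n(z-w)-F_n(z+w+2c_n)
\]
is rational in $X_n(z)$, with poles of order at most three at $X_n(w\pm\eta)$ and no others.
The definition of $\psi_n$ says precisely that this function vanishes on $B_n$.
This is a system of four linear equations for the coefficients of $\psi_n$. It converges to the condition that
\begin{equation}\label{eq:psi}
\psi(X(z+\eta);w)+\psi(X(z-\eta);w)-F(z-w)-\tilde F(z+w)
\end{equation}
vanish on $B$, with multiplicities.
At a simple point of $B$ this prescribes the value $F(w-\omega_t)$ of $\psi$ at the corresponding point of $D$.
At a multiple point, the sum of the two shifts acts triangularly on the local expansion of $\psi$, with diagonal entries $2$ or $[2]\neq0$.
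So the limit system is non-singular, and $\psi_n\to\psi$.

Expanding (\ref{eq:psi}) at $X=\infty$, we find the following values of $\psi$, modulo terms which vanish on $D$ there:
\begin{align*}
&(211):\ 1+\kappa X(w)/([2]X), &&(22):\ 1+\kappa X(w)/([2]X),\\
&(31):\ 1+\kappa z^{-2}+\kappa(3w^2-2\eta^2)z^{-4}, &&(4):\ 1+\hf\kappa z^{-2}+\kappa wz^{-3}.
\end{align*}
For $(22)$ the expansion at $X=0$ is $1+\kappa X/([2]X(w))$.
In particular $\psi$ does not vanish at any point of $D$.
So multiplication of principal parts by $\prod_k\psi_n$ is a convergent sequence of linear maps of $\cU_n/\C$, and its limit is invertible.

By (\ref{eq:pp}), $U_{1,n}$ therefore converges modulo constants if and only if $U_n$ converges modulo functions independent of $z_1$.
As $U_n$ is symmetric, we can vary one variable at a time, and the latter is equivalent to convergence modulo constants.
The limit is the symmetric function with the principal parts of $U_1\prod_k\psi(X;z_k)$.
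This is Eq.(\ref{eq:UN}) for the family $(1111)$, and Eq.(\ref{eq:Ulim}) for the others.
\end{proof}

\subsection{A limit at divergent coupling}\label{sec:ex}

The hypothesis on $\mu_n$ in Theorem \ref{thm:N} cannot be dropped.
Fix $\varpi$ and $b\in\C$, and take $e^{2\pi ic_n/\varpi}=\epsilon\to0$ and $p=\epsilon^2$.
Regarding $\varphi$ as a function of $x$, choose $\mu_n$ so that, after normalization, $F_n=\epsilon b+\epsilon^{-1}\sum_{k\in\Z}\varphi(p^{2k}x)$.
Then $\epsilon F_n\to\varphi$ and $\epsilon^{-1}F_n(z+2c_n)\to x+b+x^{-1}$. Moreover
\[
F_n(z+c_n-\omega_t)=(-1)^tx+\epsilon(b+[2]x^2)+O(\epsilon^2)\qquad(t=0,1),
\]
and for $t=2,3$ the same holds with $x^{-1}$ in place of $x$.

Let $(U_1,P)$ lie in the family $(22)$.
Up to a constant, $U_1$ is the limit of $\sum_t\rho_tF_n(z+c_n-\omega_t)$, where $2\rho_t=(-1)^tu_1+u_2/([2]\epsilon)$ for $t=0,1$, and likewise with $u_{-1},u_{-2}$ for $t=2,3$.
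By Eq.(\ref{eq:res}) we may multiply $\rho_1$ and $\rho_3$ by $(-1)^{N-1}$ without changing $P_n$.
Eqs.(\ref{eq:UN}) and (\ref{eq:inv}) then give a degeneration with
\begin{align}
P_j&=P(z_j)\prod_{k\neq j}\frac{x_jx_k+b+x_j^{-1}x_k^{-1}}{x_j/x_k+x_k/x_j-[2]},\\
U&=\sum_\pm(x_1\cdots x_N)^{\pm1}\Big(u_{\pm1}+u_{\pm2}\sum_{j}\Big(x_j^{\pm1}+\frac b{[2]}x_j^{\mp1}\Big)\Big).\nonumber
\end{align}
It is not among the operators of Theorem \ref{thm:N}.
Unequal translations lead to further limits, for instance the Toda chains of \cite{vD2}.

\subsection{Integrability of all degenerations}

Write $T^m=T_1^{m_1}\cdots T_N^{m_N}$.
The coefficient $V_j^+$ is $1$-periodic in every variable and elliptic in $z_k$ for $k\neq j$. Under $z_j\mapsto z_j+\tau$ it is multiplied by a constant $\chi$.
We consider the hyperplanes
\begin{equation}\label{eq:hyp}
\alpha(z)=\lambda+l\delta\qquad(\lambda\in\Lambda,\ l\in\Z),\qquad\alpha(z)=2z_j\ \mbox{ or }\ z_j\pm z_k .
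\end{equation}
We use the integrability of the elliptic operator in the following form.

\begin{thm}[Komori-Hikami \cite{KH1,KH2}; Rains {\cite[Section 7]{Rai}}]\label{thm:KH}
For generic parameters, the Ruijsenaars-van Diejen operator is the first of $N$ commuting, algebraically independent operators $H_k=\sum_{m\in\{0,\pm1\}^N}a_{k,m}(z)T^m$.
They are invariant under permutations and sign changes of the variables.
The coefficient $a_{k,m}$ is meromorphic with poles only on the hyperplanes (\ref{eq:hyp}), is $1$-periodic in every variable, and is multiplied by $\chi^{m_j}$ under $z_j\mapsto z_j+\tau$.
\end{thm}

We include in the word generic that $\delta\notin\Q\Lambda$ and that no $V_j^\pm$ vanishes on a hyperplane (\ref{eq:hyp}).

In a general limit we do not know how the $H_k$ should be renormalized.
We shall instead take the limit of the space of all their polynomials of degree at most $d$, as is done for Poisson algebras in \cite{Shu}.
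To see that no independence is lost, we count leading exponents, as in \cite{KK}.
The count requires that the number of poles grow only linearly in $d$.
This is the content of the next proposition. It is in the spirit of the residue conditions of \cite{Rai}, and we give a direct proof.

\begin{prop}\label{prop:poles}
Let $H=\sum_ma_mT^m$ be a polynomial of degree at most $d$ in the operators of Theorem \ref{thm:KH}.
Then $a_m=0$ unless all $|m_j|\leq d$.
The poles of $a_m$ are simple and lie on hyperplanes (\ref{eq:hyp}) with $|l|\leq2d$.
\end{prop}
\begin{proof}
The first assertion is clear, and all poles lie on hyperplanes (\ref{eq:hyp}).
Fix $\alpha$ and $\lambda$, and denote the hyperplane (\ref{eq:hyp}) by $\Sigma_l$.
Let $s(z)=z-(\alpha(z)-\lambda)\alpha^\vee$ be the reflection in $\Sigma_0$, where $\alpha^\vee=e_j$ or $e_j\pm e_k$.
It is a signed permutation followed by a translation by periods.
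So after conjugation by a suitable exponential of $\alpha(z)$, the elliptic operators $A$ and $H$ commute with $s$.
Let $\cM$ be the space of $s$-invariant meromorphic functions which have no $\Sigma_l$ as a pole.

\emph{Step 1: $A\cM\subset\cM$.}
For $f\in\cM$, the function $Af$ is $s$-invariant with at most a simple pole on $\Sigma_0$, so it has no pole there.
This suffices for $\alpha=z_j\pm z_k$.
For $\alpha=2z_j$ we must also examine $\Sigma_1$, where $V_j^-$ and $U$ have simple poles, and its mirror image $\Sigma_{-1}$.
Since $V_j^+(z)=V_j^-(s(z))$, Eqs.(\ref{eq:res}), (\ref{eq:UN}), (\ref{eq:inv}) show that the two residues agree up to sign.
Conjugation by $e^{\pi iz_j/\delta}$ changes the sign of $V_j^\pm$ and preserves the commutation with $s$. So we may assume that the residues are opposite.
As $T_j^{-1}f=f$ on $\Sigma_1$, the poles cancel.

\emph{Step 2: $H\cM\subset\cM$.}
The coefficients of $H$ have poles on finitely many $\Sigma_l$.
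Suppose that the claim fails, and let $l$ be the largest index such that some $Hf$ with $f\in\cM$ has a pole on $\Sigma_l$. By symmetry $l\geq0$.
By Step 1, $AHf=HAf$ has no pole on $\Sigma_{l'}$ for $l'>l$.

If $\alpha=2z_j$, exactly one term of $A(Hf)$ has a pole on $\Sigma_{l+2}$, namely $V_j^-T_j^{-1}Hf$. This is a contradiction.

Otherwise we may assume $\alpha=z_1-z_2$.
Let $\phi_f$ be the coefficient of the pole of $Hf$ on $\Sigma_l$, in the highest order that occurs for any $f\in\cM$. We compute it along the direction $\alpha^\vee$.
The absence of a pole on $\Sigma_{l+1}$ gives $V_1^-T_1^{-1}\phi_f+V_2^+T_2\phi_f=0$.
Iterating, we see that at a generic point $z\in\Sigma_l$, the value $\phi_f(z)$ vanishes whenever $\phi_f(z+M\delta(e_1+e_2))$ does, for any $M\geq1$.
Take $M>2d$. Multiply $f$ by a polynomial in $z_1+z_2$ which equals $1$ at all points $z+m\delta$ with $|m_j|\leq d$, and $0$ at their translates by $M\delta(e_1+e_2)$.
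This keeps $f$ in $\cM$, preserves $\phi_f(z)$ and makes the second value zero.
Hence $\phi_f=0$ for all $f$, again a contradiction.

\emph{Step 3.}
Let $z\in\Sigma_l$ be generic, and restrict to the line $z+t\alpha^\vee$ near $t=0$.
We have $s(z+m\delta)=z+m'\delta$ with $m'=m-(l+\alpha(m))\alpha^\vee$.
Choose an $s$-invariant polynomial $f$ which equals $1$ to high order at these two points and vanishes to high order at the other points involved in $Hf(z)$.
If $m'=m$, Step 2 shows that $a_m$ is regular.
If $m'\neq m$, it shows that $a_m+a_{m'}$ is regular.
Replacing $f$ by $f\cdot((\alpha-\lambda)^2-(l+\alpha(m))^2\delta^2)$, we then find that $t(a_m-a_{m'})$ is regular.
So $a_m$ has at most a simple pole on $\Sigma_l$, and it has one only if $a_{m'}\neq0$.
In that case $2|l|=|\alpha(m)+\alpha(m')|\leq4d$.
\end{proof}

\begin{thm}\label{thm:int}
Every degeneration $A$ is completely integrable.
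Suppose moreover that $U,P_1,\dots,P_N$ have no common period $l\delta$ $(l\geq1)$ in all the variables.
Then, for a suitable sequence $A_n\to A$, the commuting operators are limits of polynomials in the commuting operators of $A_n$, whose degree is bounded in terms of $N$ alone.
\end{thm}
\begin{proof}
\emph{Step 1: the periodic case.}
Suppose that $U$ and all $P_j$ are $l\delta$-periodic in every variable.
Let $y$ be the translated variable $z_j-z_k$. By Eq.(\ref{eq:inv}),
\[
\frac{F_n(y+l\delta)}{F_n(y-l\delta)}=\frac{P_{k,n}(z+l\delta e_j)}{P_{k,n}(z)}\cdot\frac{P_{j,n}(z)}{P_{j,n}(z+l\delta e_k)}\to1 .
\]
The second relation in Eq.(\ref{eq:inv}) then shows, by telescoping, that $S_j^{2l}$ commutes with $S_k$ in the limit.
It also commutes with $U$ and the $P_k$, and hence with $A$.
The operators $A,S_2^{2l},\dots,S_N^{2l}$ have linearly independent leading shifts, so they are algebraically independent.

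From now on assume that there is no such period.
The coefficients of $A_n$ depend continuously on the parameters, so after small perturbations we may assume that every $A_n$ is generic.
By section \ref{sec:lat} we may also assume that $\Lambda_n\to\Lambda$, where $\Lambda$ is discrete and $\delta\notin\Q\Lambda$.

\emph{Step 2: a bound on the coefficients.}
Let $\cC_n(d)$ be the space of polynomials of degree at most $d$ in the commuting operators of $A_n$, translated and gauge transformed in the same way as $A_n$. Its dimension is $\binom{N+d}N$.
Write its elements as
\[
H=\sum_{|m_j|\leq d}b_m(z)\,S_{1,n}^{m_1}\cdots S_{N,n}^{m_N},
\]
where $S_{j,n}$ is the term of $A_n$ containing $T_j$.
The functions $b_m$ are gauge invariant and elliptic.
Up to a constant, $b_m$ is the coefficient $a_m$ of Proposition \ref{prop:poles} divided by a product of at most $Nd$ shifts of the original coefficients $V_j^+$ or their inverses.

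Hence, for each $m$, the poles of all the $b_m$ are cancelled by one product $\Theta_m$ of $O(d)$ theta functions.
Its factors either depend on one variable, or come in pairs of the form $\sigma(z_j+z_k+a)\sigma(z_j-z_k+a')$.
So in each variable, $\Theta_m$ is a theta function of order $O(d)$ whose multipliers do not depend on the other variables.
After multiplying by theta functions of single variables, we may assume that its multipliers are those of $\prod_j\sigma(z_j)^e$. Here $e=Cd$, and $C$ depends only on $N$.

Put $\Delta_{m,n}=\Theta_m/\prod_j\sigma(z_j)^e$.
Then $\Delta_{m,n}$ and all $\Delta_{m,n}b_m$ lie in the space $\cL_n(e)$ with the basis
\begin{equation}\label{eq:basis}
\phi_1(z_1)\cdots\phi_N(z_N),\qquad\phi_j\in\{1,\wp_n,\wp_n',\dots,\wp_n^{(e-2)}\}.
\end{equation}
These functions converge to the corresponding products for $\Lambda$, which are linearly independent. Call their span $\cL(e)$.

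\emph{Step 3: passage to the limit.}
Use (\ref{eq:basis}) to identify $\cL_n(e)$ with a fixed Hermitian space, and normalize $\Delta_{m,n}$ to unit length.
The map $H\mapsto(\Delta_{m,n}b_m)_m$ embeds $\cC_n(d)$ in a fixed Hermitian space. Choose an orthonormal basis of the image.
Along a subsequence, which can be taken the same for all $d$, all these vectors converge.
Also $S_{j,n}\to S_j\neq0$.

We obtain a space $\cC(d)$ of dimension $\binom{N+d}N$ which consists of operators
\[
H=\sum_{|m_j|\leq d}b_mS^m,\qquad S^m=S_1^{m_1}\cdots S_N^{m_N},
\]
where each $b_m$ is a quotient of two elements of $\cL(e)$.
A basis of $\cC_n(d)$ converges to a basis of $\cC(d)$. So $\cC(d)$ is exactly the set of limits of convergent sequences in $\cC_n(d)$.
It follows that $\cC=\bigcup_d\cC(d)$ is a commutative algebra and that $A\in\cC(1)$.

\emph{Step 4: counting.}
For a non-zero power series, let $\nu\in\Z^N$ be its lexicographically smallest exponent. Extend $\nu$ to functions meromorphic near $0$ by $\nu(b/b')=\nu(b)-\nu(b')$.
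The basis elements of $\cL(e)$ have distinct values of $\nu$ in $[-e,0]^N$. Hence $\nu(b_m)\in[-e,e]^N$ for the non-zero coefficients of elements of $\cC(d)$.

The \emph{leading term} of $H\neq0$ is the non-zero term $b_mS^m$ with the lexicographically largest $m$. We call $(m,\nu(b_m))$ the \emph{exponent} of $H$.
Operators with distinct exponents are linearly independent.
By Gaussian elimination, the number of exponents occurring in a finite-dimensional space equals its dimension.

The leading term of a product is the product of the leading terms.
So the leading terms of the elements of $\cC(d)$ generate an abelian group $G$.
Let $r$ be the rank of the image of the homomorphism $G\to\Z^N$, $bS^m\mapsto m$, and let $G_0$ be its kernel.
The group $G_0$ consists of functions. Let $r'$ be the rank of $\nu(G_0)$, and let $G_1$ be the kernel of $\nu$ on $G_0$.
Then $G/G_1$ has rank $r+r'$.
Two elements of $G$ have the same exponent if and only if they have the same class in $G/G_1$.

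Now count the exponents in $\cC(d)$.
There are at most $(2d+1)^r$ possibilities for $m$.
For each of them, $\nu(b_m)$ lies in $[-e,e]^N$ and in a single coset of $\nu(G_0)$. Therefore
\[
\binom{N+d}N\leq(2d+1)^r(2Cd+1)^{r'}.
\]
The left side grows like $d^N$. So for a sufficiently large $d$, depending only on $N$, we have $r+r'\geq N$.

The leading term $S_1$ of $A$ has infinite order in $G/G_1$.
Hence we can choose $H_1=A,H_2,\dots,H_N\in\cC(d)$ whose leading terms are independent over $\Z$ in $G/G_1$.
Distinct monomials in these operators have distinct exponents. So $H_1,\dots,H_N$ are algebraically independent over $\C$.

\emph{Step 5: periodic coefficients.}
Suppose that the $H_k$ satisfy a non-trivial polynomial relation with $\delta$-periodic coefficients.
On a generic coset $z+\delta\Z^N$ these coefficients are constants, not all zero.
The polynomial with these constant coefficients is an element of $\cC$ whose coefficients $b_m$ vanish on the coset.
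Each $b_m$ is rational in the $\wp(z_j)$ and $\wp'(z_j)$, and $\delta\notin\Q\Lambda$. So the $b_m$ vanish identically, contrary to Step 4.
\end{proof}

Theorems \ref{thm:one}, \ref{thm:diff}, \ref{thm:Pain}, \ref{thm:N} and \ref{thm:int} together give Theorem \ref{thm:main}.

\section{Discussion}\label{sec:disc}

For one variable the list of non-trivial limits is complete, and it reaches every type of Painlev\'e equation in Sakai's classification.
For $N$ variables, integrability holds for all degenerations. In particular it holds for the four multivariable operators of \cite{Tak}.

Two questions are not settled here.
First, our list for $N\geq2$ covers equal translations and convergent coupling only.
The example in section \ref{sec:ex} and the Toda chains show that the full list is longer.
Second, the commuting operators in Theorem \ref{thm:int} come from a compactness argument, which gives no closed formulas.
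We do not know whether, in the non-periodic case, limits of linear combinations of the elliptic operators always suffice, that is, whether one can take $d=1$.

\end{document}
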